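\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\s}{\mathsf{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Polynomial point counts and cusp forms on moduli spaces of pointed hyperelliptic curves}
\author{Claude}
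\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $g\geq 2$, the moduli space $\cH_{g,n}$ of $n$-pointed hyperelliptic curves has polynomial point count in odd characteristic if and only if $n\leq 9$. We also determine which symplectic local systems on $\cH_g$ have polynomial counts in every genus. As an application, we show that Ramanujan's $\tau$-function occurs in the mean value of hyperelliptic $L$-polynomials for all $g\geq 46$.
\end{abstract}

\maketitle

\section{Introduction}

The number of points of a moduli space over $\F_q$ is often a polynomial in $q$ in small cases, and stops being one when modular forms enter its cohomology. For the moduli spaces of smooth curves, the transition has now been located exactly. The count $\#\M_{g,n}(\F_q)$ is polynomial if and only if $g=0$ or $3g+2n\leq 24$. Canning, Larson, Payne, and Willwacher proved this for $n=0$ and for $g+n<150$ \cite{CLPW}, and Payne and Willwacher proved it in general \cite{PW}. See \cite{Larson} for a survey.

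The same question for the hyperelliptic locus $\cH_{g,n}\subset\M_{g,n}$ is tied to the statistics of quadratic $L$-functions \cite{BG,DP,BDPW}. Bergstr\"om computed the $\bS_n$-equivariant counts for all $g$ and $n\leq 7$, and they are polynomial in odd characteristic \cite{Bergstrom}. The case $g=2$ is covered by the results above, since $\cH_{2,n}=\M_{2,n}$. To our knowledge, no general answer was known for $g\geq 3$ and $n\geq 8$.

Here we answer this question for all $g$ and $n$. Throughout, $q$ is odd, and points of stacks are weighted by the reciprocals of the orders of their automorphism groups. We do not treat characteristic $2$, where the counts can be different \cite{Bergstrom}. A function of $q$ is \emph{polynomial} if it agrees with a single element of $\Q[q]$ for all odd $q$. It is \emph{strongly non-polynomial} if, for every $N$, its restriction to the prime powers $q\equiv 1 \bmod N$ is not given by a rational function.

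\subsection{Pointed hyperelliptic curves}

In contrast with $\M_{g,n}$, the threshold does not depend on the genus.

\begin{thm}\label{thm:main}
Let $g\geq 2$.
\begin{enumerate}
\item If $n\leq 9$, then the point count of $\cH_{g,n}$, and that of its twist by any $\sigma\in\bS_n$, is polynomial.
\item If $n\geq 10$, then $\#\cH_{g,n}(\F_q)$ is strongly non-polynomial.
\end{enumerate}
\end{thm}

\noindent The proof of (2) exhibits a nonzero part of Hodge type $(w,0)$ in $H^*_c(\cH_{g,n})$, for some $w\geq n-2$.

\subsection{Local systems and appearances of \texorpdfstring{$\s_{12}$}{S12}}

Let $\V_\lambda$ be the symplectic local system on $\cH_g$ attached to a partition $\lambda$ with at most $g$ rows, normalized to have weight $|\lambda|$. Set
\[
T_g(\lambda):=\sum_{C\in\cH_g(\F_q)}\frac{\Tr(\mathrm{Frob}_q\mid (\V_\lambda)_C)}{\#\Aut C}.
\]
This vanishes when $|\lambda|$ is odd.

\begin{thm}\label{thm:local}
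Suppose $|\lambda|$ is even. If $|\lambda|\leq 8$, then $T_g(\lambda)$ is polynomial for all $g\geq 2$. If $|\lambda|\geq 10$, then $T_g(\lambda)$ is strongly non-polynomial for all sufficiently large $g$.
\end{thm}

In the first interesting weight we can be more precise. Let $\s_k$ be the motive of level one cusp forms of weight $k$. Write $\tau_q$ for the trace of Frobenius on $\s_{12}$, so that $\tau_p=\tau(p)$. Let $\cF_D$ be the $\Q(q)$-span of the point counts of varieties of dimension at most $D$. Note that $\tau_q\notin\cF_{10}$; see \S\ref{sec:E}. For $|\lambda|=10$, define integers $b_r(\lambda)$ by
\begin{equation}\label{eq:hook}
\sum_{r\geq 0} b_r(\lambda)t^r=\frac{(1-t)\,t^{\sum_i(i-1)\lambda_i}}{\prod_{x\in\lambda}(1-t^{h(x)})},
\end{equation}
where $h(x)$ is the hook length of the box $x$.

\begin{thm}\label{thm:ten}
If $|\lambda|=10$ and $g\geq 2$, then
\[
T_g(\lambda)\equiv\big(q\,b_{g-2}(\lambda)-b_{g-1}(\lambda)\big)\,\tau_q \pmod{\cF_9}.
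\]
In particular, $\#\cH_{g,10}(\F_q)\equiv\big(\binom{g+6}{8}q-\binom{g+7}{8}\big)\tau_q \pmod{\cF_9}$.
\end{thm}

The $\tau$-function is known to appear in the tenth moment of quadratic $L$-functions, through curves of genus one \cite{DP}. Taking $\lambda=(1^{10})$ shows that it also appears in the first moment.

\begin{cor}\label{cor:mean}
Let $L(t,C)$ be the numerator of the zeta function of $C$. For every $g\geq 46$, the coefficient of $t^{10}$ in $\sum_{C\in\cH_g(\F_q)}L(t,C)/\#\Aut C$ is strongly non-polynomial.
\end{cor}

Our starting point is the squarefree sieve, together with quadratic reciprocity and the functional equation. These tools are classical in this setting; see \cite{BG}, and compare the recursions in \cite{Bergstrom}. They reduce all counts with $n\leq 9$ to genus zero. For larger $n$, the sieve produces terms from curves of many genera, which we cannot evaluate, and the difficulty is to exclude cancellation among them. As in \cite{CLPW,PW}, we pass to Hodge--Deligne polynomials and isolate one Hodge type. The main observation is that the relevant terms come from \emph{affine} varieties of \emph{odd} dimension. This forces all of their contributions of type $(w,0)$ to have the same sign.

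\section{Point counts and Hodge types}\label{sec:hodge}

In this section, we attach Hodge-theoretic invariants to counting functions and prove the sign constraint for affine varieties.

\subsection{Hodge--Deligne polynomials of counting functions}\label{sec:E}

For a complex variety $Y$, let
\[
E(Y)=\sum_{i,a,b}(-1)^i h^{a,b}\big(H^i_c(Y)\big)u^av^b.
\]
We use the following theorem of Katz \cite[Theorem~6.1.2]{Katz}. Let $R\subset\C$ be a finitely generated ring. If two separated $R$-schemes of finite type have the same number of points over every finite field with a map from $R$, then their complex fibers have the same $E$-polynomial.

Identify two functions of $q$ if they agree on all prime powers $q\equiv1\bmod N$, for some $N$. Let $\cF$ be the $\Q(q)$-algebra spanned by the functions $\#Y(\F_q)$, for varieties $Y$ over $\Q$, and let $\cF_D\subset\cF$ be spanned by those with $\dim Y\leq D$. Katz's theorem, for the rings $\Z[1/N,\zeta_N]$, gives a homomorphism
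\[
E\colon\cF\to\Q(uv)[u,v],\qquad E(q)=uv.
\]
For $\Phi\in\cF$ and $w\geq1$, expand the rational functions of $uv$ in $E(\Phi)$ as Laurent series at $0$. Let $[\Phi]_w$ be the coefficient of $u^wv^0$. This is a $\Q$-linear functional, with the following properties.
\begin{itemize}
\item It vanishes on $\cF_D$ for $D<w$, since the Hodge types of a $D$-dimensional variety lie in $[0,D]^2$. In particular, $\Phi$ is strongly non-polynomial if $[\Phi]_w\neq0$.
\item If $E(\Phi)\in\Q[u,v]$, then $[q^i\Phi]_w=0$ for $i\geq1$.
\end{itemize}
For example, $E(\tau_q)=u^{11}+v^{11}$, so $[\tau_q]_{11}=1$.

Suppose a finite group $\Gamma$ acts on a quasi-projective variety $Y$, and $\rho$ is a rational representation of $\Gamma$. Set
\[
\#(Y,\rho):=\frac{1}{\#\Gamma}\sum_{\gamma\in\Gamma}\Tr\rho(\gamma)\cdot\#\{y\in Y(\overline\F_q):\mathrm{Frob}_q(y)=\gamma y\}.
\]
By Artin induction, this is a $\Q$-linear combination of point counts of quotients of $Y$ by subgroups of $\Gamma$. It therefore lies in $\cF_{\dim Y}$, and its image under $E$ is the Hodge--Deligne polynomial of $\mathrm{Hom}_\Gamma(\rho,H^*_c(Y))$.

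\subsection{Affine varieties}

\begin{lem}\label{lem:sign}
Suppose $Y$ is affine of pure dimension $D$, with quotient singularities. Then $(-1)^D[\#(Y,\rho)]_w\geq0$ for all $w\geq1$. For $w=D$, this number is the multiplicity of $\rho$ in the space of holomorphic $D$-forms on a smooth projective equivariant model of $Y$.
\end{lem}

\begin{proof}
Artin vanishing and Poincar\'e duality give $H^i_c(Y)=0$ for $i<D$. For $i>D$, the Hodge types of $H^i_c(Y)$ lie in $[i-D,D]^2$. This follows from \cite[Th\'eor\`eme~8.2.4]{HodgeIII}, applied to a compactification and its boundary. Hence type $(w,0)$ can occur only in $H^D_c(Y)$, which proves the first statement. For the second, varieties of dimension less than $D$ have no part of type $(D,0)$, so the coefficient of $u^D$ is a birational invariant.
\end{proof}

\subsection{Resultant double covers}\label{sec:covers}

Let $f$ be a nonzero binary form of even degree over $\F_q$. For a closed point $P$ of $\PP^1$, let $\chi_P(f)\in\{0,\pm1\}$ be the quadratic character of $f(P)$ in the residue field of $P$. Extend this multiplicatively to define $\chi_X(f)$ for effective divisors $X$.

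Suppose $\deg X$ is also even. Then $\chi_X(f)$ is the quadratic character of a resultant, and it depends only on $X$ and $W=\operatorname{div}f$. We denote it by $\langle X,W\rangle$. The symmetry of the resultant gives $\langle X,W\rangle=\langle W,X\rangle$.

Regard $\PP^m$ as the space of effective divisors of degree $m$. For $m$ and $j$ even, the resultant is a $\PGL_2$-invariant section of $\mathcal O(j/2,m/2)^{\otimes2}$ on $\PP^m\times\PP^j$. Its square root defines an equivariant \'etale double cover of the locus of disjoint pairs $(X,W)$. There are $1+\langle X,W\rangle$ rational points above a rational pair. We restrict this cover, pull it back by ordering points, and divide by $\PGL_2$, in three ways:
\begin{itemize}
\item $A_{m,j}$, where $X$ is reduced and ordered, $m\geq4$, and $W$ is arbitrary;
\item $Z_{m,j}$, where $X$ is ordered but arbitrary, $W$ is reduced, and $j\geq4$;
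\item $Y_{m,j}$, where both are reduced and ordered, and $m+j\geq4$.
\end{itemize}
Before taking the quotient, each space is finite \'etale over the complement of an ample divisor in a product of projective spaces, and $\PGL_2$ acts with finite stabilizers. Each quotient is therefore affine with quotient singularities, of \emph{odd} dimension $m+j-3$. By Lang's theorem, passing to the quotient divides point counts by $q^3-q$.

The group $\bS_m\times\{\pm1\}$ acts on $A_{m,j}$ and $Z_{m,j}$, and $\bS_m\times\bS_j\times\{\pm1\}$ acts on $Y_{m,j}$. We write $\epsilon$ for the nontrivial character of the deck group $\{\pm1\}$.

\section{Quadratic character sums}\label{sec:sums}

In this section, we express the moments of Frobenius on $\cH_g$ as sums over pairs of divisors whose degrees are bounded independently of $g$.

\subsection{Moments}

For a squarefree form $f$ of degree $2g+2\geq2$, the curve $y^2=f$ has $L$-polynomial
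\[
L(t,f)=\sum_{D\geq0}\chi_D(f)t^{\deg D}=\prod_{i=1}^{2g}(1-\alpha_it).
\]
For a symmetric function $\phi$, write $\phi(f):=\phi(\alpha_1,\dots,\alpha_{2g})$. For $g\geq1$, set
\[
M_g(\phi):=\frac1{\#\GL_2(\F_q)}\sum_f\phi(f),
\]
summing over squarefree forms of degree $2g+2$. For $g\geq2$, this is the weighted sum of $\phi$ over $\cH_g(\F_q)$. It vanishes when $\phi$ is homogeneous of odd degree, as one sees by scaling $f$ by a nonsquare. We write $e_\mu$, $p_1$, and $s_\lambda$ for the elementary, first power sum, and Schur functions.

For $g=1$, we are counting genus one curves with a divisor class of degree $2$. These form a gerbe over $\M_{1,1}$, so $M_1(\phi)$ is the weighted sum of $\phi$ over $\M_{1,1}(\F_q)$. The Eichler--Shimura isomorphism \cite{Deligne} gives, for even $k\geq2$,
\begin{equation}\label{eq:ES}
M_1(s_{(k)})=-1-\Tr(\mathrm{Frob}_q\mid\s_{k+2}),\qquad [M_1(s_{(k)})]_{k+1}=-\dim S_{k+2}(\mathrm{SL}_2(\Z)).
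\end{equation}

Now let $\phi$ be homogeneous of even degree $k\geq2$. We have
\[
\phi(f)=\sum_{\deg D=k}c_\phi(D)\chi_D(f),
\]
where $c_\phi$ is linear in $\phi$, and $c_{e_\mu}(D)$ counts the decompositions $D=\sum D_i$ with $\deg D_i=\mu_i$. Thus $c_\phi(D)$ depends only on the degrees and multiplicities of the points of $D$. Since $\sum_k s_{(k)}(f)t^k=1/L(t,f)$, the function $c_{s_{(k)}}$ is the M\"obius function.

Let $\rho_\phi$ be the virtual $\bS_k$-representation that depends linearly on $\phi$ and is the Young permutation module for $\phi=e_\mu$. Then $\rho_{s_\lambda}$ is the Specht module $S^{\lambda'}$ of the transposed partition. If $D$ is reduced and Frobenius permutes its geometric points by $\sigma_D$, then $c_\phi(D)=\Tr\rho_\phi(\sigma_D)$. With this notation,
\begin{equation}\label{eq:moment}
M_g(\phi)=\frac1{q^3-q}\sum_{\deg D=k}c_\phi(D)\sum_{\substack{W\text{ reduced}\\ \deg W=2g+2}}\langle D,W\rangle=\#(Z_{k,2g+2},\rho_\phi\otimes\epsilon).
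\end{equation}
The second equality holds in $\cF$. It suffices to check it for $\phi=e_\mu$, where it follows by taking the quotient by the Young subgroup. Lemma~\ref{lem:sign} now gives
\begin{equation}\label{eq:signM}
E(M_g(s_\lambda))\in\Q[u,v]\quad\text{and}\quad[M_g(s_\lambda)]_w\leq0\quad\text{for all $\lambda$ and all $w\geq1$}.
\end{equation}

\subsection{Configuration sums}

The \emph{type} of a pair $(X,W)$ of effective divisors is the multiset of triples $(\deg P,\ord_PX,\ord_PW)$, for $P$ in the support of $X+W$. For even $m$ and $j$, a \emph{configuration sum of bidegree $(m,j)$} is a function
\[
\frac1{q^3-q}\sum_{X,W}c(X,W)\langle X,W\rangle,
\]
where $X$ is reduced of degree $m$, $W$ is effective of degree $j$, and $c(X,W)\in\Q[q]$ depends only on the type.

\begin{lem}\label{lem:config}
If $m=0$ or $j\leq2$, a configuration sum is given by a single rational function for all odd $q$. Otherwise it lies in $\cF_{m+j-3}$.
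\end{lem}

\begin{proof}
Write $W=W_0+2W_1$ with $W_0$ reduced. If $W$ is disjoint from $X$, then $\langle X,W\rangle=\langle X,W_0\rangle$. The number of closed points of a given degree is polynomial in $q$, so we may sum over $W_1$ and assume that $W$ is reduced.

If $m=0$ or $j=0$, the symbol is $1$ and the claim is clear. Suppose $j=2$, and let $f$ be an equation of $W$. The conic $y^2=f$ has $q^i+1$ points over each $\F_{q^i}$. Hence the numbers of points $P$ of a given degree with $\chi_P(f)=1$, and with $\chi_P(f)=-1$, are polynomials in $q$ that depend only on the type of $W$. The sum of $\chi_X(f)$ over the $X$ of a given type is a polynomial in these numbers.

In general, $c$ is a class function on $\bS_m\times\bS_j$. The sum is then a $\Q[q]$-linear combination of the functions $\#(Y_{m,j},\rho\otimes\epsilon)$.
\end{proof}

For a virtual representation $\rho$ of $\bS_k$ and an even $j\geq0$, we single out the configuration sum
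\[
B_j(\rho):=\frac1{q^3-q}\sum_{\substack{X\text{ reduced}\\ \deg X=k}}\Tr\rho(\sigma_X)\sum_{\deg W=j}\langle X,W\rangle .
\]
For $k\geq4$, it equals $\#(A_{k,j},\rho\otimes\epsilon)$. By Lemma~\ref{lem:sign}, if $\rho$ is an actual representation, then
\begin{equation}\label{eq:signB}
E(B_j(\rho))\in\Q[u,v]\quad\text{and}\quad[B_j(\rho)]_w\leq0\quad\text{for all $w\geq1$}.
\end{equation}
The inner sum in $B_j(\rho)$ is the coefficient of $t^j$ in the $L$-polynomial of a curve branched along $X$. So $B_j=0$ for $j>k-2$, and the functional equation gives
\begin{equation}\label{eq:FE}
B_{k-2-j}(\rho)=q^{k/2-1-j}B_j(\rho).
\end{equation}

\subsection{The squarefree sieve}

Let $U$ be the standard $(k-1)$-dimensional representation of $\bS_k$. We set $\Sym^rU=0$ for $r<0$.

\begin{prop}\label{prop:sieve}
Let $\phi$ be homogeneous of even degree $k\geq2$. For all $g\geq1$,
\begin{equation}\label{eq:sieve}
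M_g(\phi)=\sum_{j\text{ even}}\Big(B_j\big(\rho_\phi\otimes\Sym^{g+1-j/2}U\big)-q\,B_j\big(\rho_\phi\otimes\Sym^{g-j/2}U\big)\Big)+R_g(\phi).
\end{equation}
The remainder $R_g(\phi)$ is the sum of a rational function of $q$ and a $\Q$-linear combination of finitely many configuration sums. These configuration sums do not depend on $g$. Their bidegrees satisfy $m\leq k-2$ and $j\leq k/2-1$, and their coefficients are $O(g^{k-3})$. Moreover, $R_g(s_{(k)})=0$.
\end{prop}

\begin{proof}
Fix $D$ in \eqref{eq:moment}. Let $X$ be the sum of its points of odd multiplicity, and $Y$ the sum of the other points in its support. Put $m=\deg X$. Then $m$ is even and $\deg Y\leq(k-m)/2$. The symbol $\langle D,W\rangle$ equals $\langle X,W\rangle$ if $W$ is disjoint from $Y$, and it vanishes otherwise. The divisors with $X=0$ contribute a rational function of $q$.

Suppose $m\geq2$, and choose an equation $f$ for $X$. By symmetry of the symbol, the inner sum in \eqref{eq:moment} is the coefficient of $t^{2g+2}$ in
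\begin{equation}\label{eq:euler}
\prod_{P\notin X\cup Y}\big(1+\chi_P(f)t^{\deg P}\big)=\frac{(1-t^2)(1-qt^2)}{\prod_{P\in X\cup Y}(1-t^{2\deg P})}\cdot\prod_{P\in Y}\big(1-\chi_P(f)t^{\deg P}\big)\cdot L(t,f).
\end{equation}
Here we used $\prod_P(1-t^{2\deg P})=(1-t^2)(1-qt^2)$, where the product is over all closed points.

If $D$ is reduced, then $X=D$ and $Y=0$, and
\[
\frac{1-t^2}{\prod_{P\in X}(1-t^{2\deg P})}=\sum_{r\geq0}\Tr(\sigma_X\mid\Sym^rU)\,t^{2r}.
\]
Summing over reduced $D$ gives the main term of \eqref{eq:sieve}. For $\phi=s_{(k)}$ there are no other terms, since the M\"obius function vanishes on nonreduced divisors.

Now suppose $D$ is not reduced, so $m\leq k-2$. Expand the last two factors of \eqref{eq:euler}. We obtain terms
\[
\pm\,\chi_{Y'}(f)\,\ell_i\,t^{\deg Y'+i},\qquad Y'\leq Y,
\]
where $\ell_i$ is the coefficient of $t^i$ in $L(t,f)$. The first factor of \eqref{eq:euler} is even in $t$, so only the terms with $\deg Y'+i$ even contribute. If $i>m/2-1$, replace $\ell_i$ by $q^{i-m/2+1}\ell_{m-2-i}$. This preserves the parity of the index. Every term is now a sum of symbols $\langle X,Y'+W'\rangle$ with $\deg W'\leq m/2-1$, so that
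\[
\deg(Y'+W')\leq\frac{k-m}2+\frac m2-1=\frac k2-1.
\]
Fix $X$ and the divisor $Y'+W'$, and sum over the remaining data. The resulting weight is polynomial in $q$ and depends only on the type of $(X,Y'+W')$. We thus obtain configuration sums of the stated bidegrees.

Finally, $X\cup Y$ has degree at most $k-1$. Hence the first factor of \eqref{eq:euler} has poles of order at most $k-2$, all at roots of unity. This bounds the coefficients by $O(g^{k-3})$.
\end{proof}

\begin{cor}\label{cor:level}
Let $\phi$ be homogeneous of even degree $k$. If $k\leq8$, then $M_g(\phi)$ is polynomial. If $k\geq10$, then $M_g(\phi)\in\cF_{3k/2-4}$.
\end{cor}

\begin{proof}
We have $M_g(1)=q^{2g-1}$, so assume $k\geq2$. By \eqref{eq:FE}, every term of \eqref{eq:sieve} can be written using configuration sums with $m\leq k$ and $j\leq k/2-1$. The second statement then follows from Lemma~\ref{lem:config}. If $k\leq8$, then $j\leq3$, and so $j\leq2$ because $j$ is even. Thus $M_g(\phi)$ is a rational function for all odd $q$. It is a polynomial because its image under $E$ is, by \eqref{eq:signM}.
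\end{proof}

\section{Low weight computations}\label{sec:low}

We now prove the polynomiality statements and compute the first appearance of $\s_{12}$.

\subsection{Weights at most nine}

For $\sigma\in\bS_n$, consider the $n$-tuples of distinct points of $C$ that Frobenius permutes according to $\sigma$. Their number is a symmetric function of the $\alpha_i$ of degree at most $n$, with coefficients in $\Q[q]$. Theorem~\ref{thm:main}(1) therefore follows from Corollary~\ref{cor:level} and the vanishing of the odd moments.

Similarly, the character of $\V_\lambda$ is $s_\lambda$ plus an integer combination of terms $q^is_\nu$, with $i\geq1$ and $|\nu|=|\lambda|-2i$. This proves the first statement of Theorem~\ref{thm:local}. Together with \eqref{eq:signM}, it also shows that
\begin{equation}\label{eq:TM}
[T_g(\lambda)]_w=[M_g(s_\lambda)]_w\quad\text{for all $\lambda$ and all $w\geq1$}.
\end{equation}

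\subsection{Weight ten and proof of Theorem~\ref{thm:ten}}

Let $k=10$. We work modulo $\cF_9$. Then $T_g(\lambda)\equiv M_g(s_\lambda)$, by Corollary~\ref{cor:level}. The remainder in \eqref{eq:sieve} has $m\leq8$ and $j\leq4$, so it lies in $\cF_9$. By \eqref{eq:FE} and Lemma~\ref{lem:config}, the $B_j$ with $j\neq4$ are rational functions of $q$. Hence, for all $g\geq1$,
\begin{equation}\label{eq:ten}
M_g(s_\lambda)\equiv B_4\big(S^{\lambda'}\otimes\Sym^{g-1}U\big)-q\,B_4\big(S^{\lambda'}\otimes\Sym^{g-2}U\big).
\end{equation}

For $g=1$, this says that $B_4(S^{\lambda'})\equiv M_1(s_\lambda)$. On elliptic curves, $s_{(a,b)}=q^bs_{(a-b)}$, and $s_\lambda=0$ if $\lambda$ has more than two rows. By \eqref{eq:ES}, $M_1(s_\lambda)$ is congruent to $-\tau_q$ for $\lambda=(10)$, and to $0$ otherwise. So, for every $\rho$,
\[
B_4(\rho)\equiv-\dim\mathrm{Hom}_{\bS_{10}}(\sgn,\rho)\cdot\tau_q.
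\]
The multiplicity of $\sgn$ in $S^{\lambda'}\otimes\Sym^rU$ is the multiplicity of $S^\lambda$ in $\Sym^rU$. This equals $b_r(\lambda)$, by the hook formula for $s_\lambda(1,t,t^2,\dots)$ \cite[I.3, Example~2]{Macdonald}. Substituting into \eqref{eq:ten} proves the first statement, and the same congruence for $M_g(s_\lambda)$ with $\lambda$ arbitrary.

For the second statement, note that $\#\cH_{g,10}(\F_q)\equiv M_g(p_1^{10})$. We have $p_1^{10}=\sum_\lambda(\dim S^\lambda)s_\lambda$, and $\dim\Sym^rU=\binom{r+8}8$. The formula follows.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
The coefficient in question is $M_g(s_{(1^{10})})$. By \eqref{eq:hook}, $b_r(1^{10})$ is the number of partitions of $r-45$ into parts from $\{2,\dots,10\}$. It is positive for $r=45$ and for $r\geq47$. So $qb_{g-2}-b_{g-1}\neq0$ for $g\geq46$, and the claim follows since $\tau_q\notin\cF_9$.
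\end{proof}

\section{Nonvanishing in higher weights}\label{sec:high}

In this section, we use the sign constraints \eqref{eq:signM} and \eqref{eq:signB} to show that cusp forms survive in every genus, and we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:local}.

\subsection{Cusp forms in the moments}

\begin{lem}\label{lem:B4}
Let $k\geq10$ be even. If $k\neq12$, then $[B_4(\sgn)]_{k+1}<0$. If $k=12$, then $[B_4(\Q[\bS_{12}])]_{11}<0$.
\end{lem}

\begin{proof}
Apply \eqref{eq:sieve} with $g=1$ and $\phi=s_{(k)}$. It shows that $B_4(\sgn)$ and $M_1(s_{(k)})$ differ by a rational function of $q$. The first statement follows from \eqref{eq:ES}, since $S_{k+2}(\mathrm{SL}_2(\Z))\neq0$.

Let $k=12$. In the sum defining $B_4(\Q[\bS_{12}])$, only the divisors $X\subset\PP^1(\F_q)$ contribute, each with weight $12!$. The nonreduced $W$ contribute a rational function, as in Lemma~\ref{lem:config}. Let $f$ be a squarefree quartic with $r$ rational roots, and put $a=\sum_{x\in\PP^1(\F_q)}\chi_x(f)=-p_1(f)$. Then
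\[
\sum_{X\subset\PP^1(\F_q)}\chi_X(f)z^{\#X}=(1-z^2)^{(q+1-r)/2}\exp\big(a(z+z^3/3+\cdots)\big).
\]
The coefficient of $z^{12}$ is
\[
\frac{a^{12}}{12!}+\frac{a^{10}}{10!}\Big(\frac{10}3-\frac{q+1-r}2\Big)+(\text{terms $a^ir^l$ with $i\leq8$}).
\]
Sum over $f$ and divide by $\#\GL_2(\F_q)$. The terms $a^ir^l$ give elements of $\cF_{i+1}\subset\cF_9$. The terms $a^{10}$ and $ra^{10}$ both give $M_1(p_1^{10})$, because a quartic with a marked root determines an elliptic curve, and conversely. By \eqref{eq:ES}, $[M_1(p_1^{10})]_{11}=-1$. Since there is no cusp form of weight $14$, we have $[M_1(p_1^{12})]_{11}=0$. Hence
\[
[B_4(\Q[\bS_{12}])]_{11}=-\frac{12!}{10!}\cdot\frac{10}3=-440.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nonzero}
Let $g\geq2$, and let $k\geq10$ with $k\equiv2\bmod4$. Then $[M_g(p_1^k)]_w<0$ for some $w\geq k+1$.
\end{prop}

\begin{proof}
Suppose $g\geq3$. By \eqref{eq:sieve} and \eqref{eq:signB},
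\[
[M_g(s_{(k)})]_{k+1}=\sum_{j\text{ even}}\big[B_j(\sgn\otimes\Sym^{g+1-j/2}U)\big]_{k+1}\leq\big[B_4(\sgn\otimes\Sym^{g-1}U)\big]_{k+1}.
\]
The group $\bS_k$ has invariants of degrees $2$ and $3$ on $U$, so $\Sym^{g-1}U$ contains the trivial representation. The right-hand side is therefore at most $[B_4(\sgn)]_{k+1}$, which is negative by Lemma~\ref{lem:B4}. Since $p_1^k-s_{(k)}$ is a nonnegative combination of Schur functions, \eqref{eq:signM} gives $[M_g(p_1^k)]_{k+1}<0$.

Suppose $g=2$. If $k=10$, then $[M_2(p_1^{10})]_{11}=-9$, by Theorem~\ref{thm:ten}. If $k\geq14$, then $k/2+3$ is even and at least $10$, so there is a nonzero Siegel cusp form of genus two and weight $k/2+3$ \cite{Igusa}. On $\M_2$, it is a section of
\[
K\otimes(\det\mathbb E)^{k/2}\subset K\otimes\mathbb E^{\otimes k},
\]
where $\mathbb E$ is the Hodge bundle. It thus defines a top-degree form on the $k$-fold fiber power of the universal curve, which is odd under the hyperelliptic involution in each factor. This form descends to the quotient by the products of an even number of these involutions. That quotient is birational to $Z_{k,6}$, and the form is odd under the deck group. Its $L^2$-norm is a multiple of the Petersson norm, and hence finite, so it extends holomorphically to a smooth projective model. Now $[M_2(p_1^k)]_{k+3}<0$, by \eqref{eq:moment} and Lemma~\ref{lem:sign}.
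\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $n\geq10$. Choose $k\equiv2\bmod4$ with $n-3\leq k\leq n$, so that $k\geq10$. Let $w\geq k+1\geq n-2$ be given by Proposition~\ref{prop:nonzero}. Since $\#C(\F_q)=q+1-p_1$, we have
\[
\#\cH_{g,n}(\F_q)=M_g\Big(\prod_{l=0}^{n-1}(q+1-l-p_1)\Big).
\]
By \eqref{eq:signM}, the terms divisible by $q$ do not contribute to $[\,\cdot\,]_w$. Therefore
\begin{equation}\label{eq:final}
(-1)^n\,[\#\cH_{g,n}(\F_q)]_w=\sum_{i=0}^nc_i\,[M_g(p_1^i)]_w,
\end{equation}
where $\sum_ic_ix^i=(x-1)\,x(x+1)\cdots(x+n-2)$. Each $[M_g(p_1^i)]_w$ is nonpositive, and the one with $i=k$ is negative. It remains to show that $c_i>0$ whenever $[M_g(p_1^i)]_w\neq0$.

For such $i$, Corollary~\ref{cor:level} gives $3i/2-4\geq w\geq n-2$. So $r:=n-i$ is at most $(n-4)/3$. Let $\varepsilon_r$ be the $r$th elementary symmetric function of $1,\dots,n-2$, with $\varepsilon_{-1}=0$. Then $c_i=\varepsilon_r-\varepsilon_{r-1}$, and $c_n=1$. For $r\geq1$, a subset of size $r-1$ can be enlarged in $n-1-r$ ways, each of which multiplies its product by at least $1$. Hence
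\[
r\varepsilon_r\geq(n-1-r)\varepsilon_{r-1}>r\varepsilon_{r-1},
\]
and $c_i>0$. Thus \eqref{eq:final} is negative, and $\#\cH_{g,n}(\F_q)$ is strongly non-polynomial.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:local}}

The first statement was proved in \S\ref{sec:low}. Let $k=|\lambda|\geq10$ be even. By Lemma~\ref{lem:B4}, there are an irreducible representation $S^\nu$ and a $w\geq1$ with $[B_4(S^\nu)]_w<0$.

For $\sigma\neq1$ in $\bS_k$, the series $1/\det(1-t\sigma\mid U)$ has poles of order at most $k-2$. It follows that the multiplicity of $S^\nu$ in $S^{\lambda'}\otimes\Sym^rU$ is
\[
\frac{\dim S^\nu\cdot\dim S^\lambda}{k!}\binom{r+k-2}{k-2}+O(r^{k-3}).
\]
Apply $[\,\cdot\,]_w$ to \eqref{eq:sieve}, with $\phi=s_\lambda$. By \eqref{eq:signB}, the terms multiplied by $q$ contribute nothing, and the other $B_j$ terms are nonpositive. For large $g$, the term with $j=4$ is at most $-cg^{k-2}$, for some $c>0$. The remainder contributes $O(g^{k-3})$. So $[M_g(s_\lambda)]_w<0$ for all sufficiently large $g$, and the theorem follows from \eqref{eq:TM}.\hfill$\square$

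\begin{thebibliography}{99}

\bibitem{Bergstrom}
J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. \textbf{14} (2009), 259--296.

\bibitem{BDPW}
J.~Bergstr\"om, A.~Diaconu, D.~Petersen, and C.~Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{BG}
B.~Brock and A.~Granville, \emph{More points than expected on curves over finite field extensions}, Finite Fields Appl. \textbf{7} (2001), 70--91.

\bibitem{CLPW}
S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher, \emph{Moduli spaces of curves with polynomial point counts}, arXiv:2410.19913.

\bibitem{Deligne}
P.~Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki 1968/69, Exp.~355, Lecture Notes in Math., vol.~179, Springer, 1971, pp.~139--172.

\bibitem{HodgeIII}
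P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{44} (1974), 5--77.

\bibitem{DP}
A.~Diaconu and V.~Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem{Igusa}
J.~Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962), 175--200.

\bibitem{Katz}
N.~Katz, \emph{$E$-polynomials, zeta-equivalence, and polynomial-count varieties}, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Larson}
H.~Larson, \emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

\bibitem{Macdonald}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{PW}
S.~Payne and T.~Willwacher, \emph{Polynomial point counts for moduli spaces of curves with marked points}, arXiv:2609.06264.

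\end{thebibliography}

\end{document}
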